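\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sch}{\mathcal S}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[Witt's problem for Gaussian lattices]{Witt's problem for even unimodular Gaussian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary: 11F27; Secondary: 11E39, 11F55, 11F70.\\
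{\em Key words and phrases.} Hermitian lattice; Theta series; Linear relation; Kneser neighbor; Theta correspondence.}

\begin{document}

\begin{abstract}
Witt's problem asks for the least degree in which the theta series of a genus of lattices are linearly independent. We solve it for the even unimodular lattices of rank $n\ge 16$ over the Gaussian integers: the answer is $n-4$. In degree $n-5$ we give an explicit relation, in which every lattice occurs with a nonzero coefficient, and we prove it by a term-by-term cancellation among lattice points. Independence in degree $n-4$ is deduced from the Rallis inner product formula and the endoscopic classification for unitary groups.
\end{abstract}

\maketitle

\section{Introduction}

In 1941, E. Witt \cite{Wi} compared the Siegel theta series of the two even unimodular lattices of rank 16. J. Igusa \cite{Ig} and M. Kneser \cite{Kn} later showed that these series agree in degree 3 and differ in degree 4. The general form of the problem is to find the least degree in which the theta series of all the classes in a genus are linearly independent. For the Niemeier lattices the answer is 12 (see \cite{BFW,CL}). For even unimodular lattices of arbitrary rank $m\ge 24$, M. M\"uller \cite{Mu} recently proved that it lies between $m/2$ and $3m/4$. We are not aware of any family of genera of unbounded rank for which the exact value has been found.

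The same question arises for Hermitian lattices. The classical case is that of the even unimodular lattices over $\Z[i]$, whose theta series are modular forms for the full Hermitian modular group \cite{CR}. They exist when the rank $n$ is a multiple of 4, and there are 1, 3 and 28 classes in ranks 4, 8 and 12 (see \cite{Iy,KM}). M. Hentschel and A. Krieg \cite{HK} obtained from the classes of rank 8 a cusp form of degree 4, which is a Hermitian analog of the Schottky form. For related computations over the Eisenstein integers in rank 12, see \cite{HN,DS}. To our knowledge, no general result beyond the trivial bound $n$ was available in the Gaussian case.

The goal of this paper is to settle that case for all $n\ge 16$. We show in Theorem \ref{main} that the least degree is exactly $n-4$. Thus, in contrast with M\"uller's bound over $\Z$, linear relations persist to within a constant of the rank. We also obtain a cusp form of weight $n$ and degree $n-4$ for each such $n$, which extends the Hermitian Schottky form to an infinite sequence.

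The relation in degree $n-5$ is explicit. Its coefficients are special values of the theta series of the lattice of rank 4. In a suitable signed sum of these values over neighboring lattices, the contributions of each lattice point cancel, because four vectors cannot span a space of dimension five. This kind of inclusion--exclusion is familiar from singular modular forms \cite{Fr}. To see that the coefficients are nonzero we use a theta series congruent to 1 modulo a prime, an idea found in \cite{BN,HN}. For the independence in degree $n-4$ we follow the strategy of \cite{CL,Mu}, and locate the zeros of standard $L$-functions. Only this second half uses the endoscopic classification (see Remark \ref{last}).

\section{Preliminary results}

We begin with the notation. Let $K=\Q(i)$ and $\OO=\Z[i]$. Hermitian forms are written $h$, and are conjugate-linear in the first variable. A Hermitian $\OO$-lattice is \emph{even unimodular} if it is self-dual and $h(x,x)\in2\Z$ for all $x$. Throughout, $n\geq 8$ is a multiple of 4, and $\XX_n$ is the finite set of isometry classes of positive definite even unimodular lattices of rank $n$. By Landherr's theorem, all of them lie in the space $V=K^n$ with its standard form.

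Let $\HH_g=\{Z\in M_g(\C):(Z-Z^*)/2i>0\}$. For a row $x=(x_1,\dots,x_g)\in L^g$, write $h(x)=(h(x_a,x_b))_{a,b}$. The theta series of $L$ of degree $g$ is
$$\Theta^{(g)}_L(Z)=\sum_{x\in L^g}e^{\pi i\tr(h(x)Z)},\qquad Z\in\HH_g.$$
We call a function $f:\XX_n\to\C$ a \emph{relation of degree $g$} if
$$\sum_{L\in\XX_n}\frac{f(L)}{|\Aut L|}\,\Theta_L^{(g)}=0.$$
Let $r(N,L)$ be the number of isometric embeddings of $N$ into $L$. Comparing Fourier coefficients, $f$ is a relation of degree $g$ if and only if
\begin{equation}\label{a}
a_f(N):=\sum_{L\in\XX_n}\frac{f(L)\,r(N,L)}{|\Aut L|}
\end{equation}
vanishes for all positive definite lattices $N$ of rank at most $g$.

Let $M$ be the even unimodular lattice of rank 4, with Gram matrix
$$\begin{pmatrix}2&1&0&0\\1&2&1+i&0\\0&1-i&2&1\\0&0&1&2\end{pmatrix}.$$
We abbreviate $\Theta=\Theta_M^{(n)}$. Let $J=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$ and $\Gamma_n=\{\gamma\in GL_{2n}(\OO):\gamma J\gamma^*=J\}$.

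\begin{theorem}\label{mod}
The group $\Aut M$ has order $46080$. For all $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma_n$,
$$\Theta\big((AZ+B)(CZ+D)^{-1}\big)=\det(CZ+D)^4\,\Theta(Z).$$
\end{theorem}

\begin{proof}
See \cite{Iy} and \cite{CR}.
\end{proof}

A \emph{hyperbolic basis} of a lattice of rank $2m$ is a basis $\mu_1,\dots,\mu_m,\lambda_1,\dots,\lambda_m$ such that $h(\mu_a,\mu_b)=h(\lambda_a,\lambda_b)=0$ and $h(\lambda_a,\mu_b)=i\delta_{ab}$. We write it as a column $(\mu;\lambda)$. The other hyperbolic bases are then the columns $\gamma(\mu;\lambda)$ with $\gamma\in\Gamma_m$.

\begin{lemma}\label{hyp}
An even unimodular lattice in a hyperbolic space has a hyperbolic basis. The same holds over $\OO\otimes\Z_p$ if $p$ does not split in $K$. Moreover, $\XX_n$ is a single genus.
\end{lemma}

\begin{proof}
Take a primitive isotropic vector $\lambda$, and a vector $\mu$ with $h(\lambda,\mu)=i$. If $h(\mu,\mu)=2t$, then $\mu-ti\lambda$ is isotropic. These two vectors span an orthogonal summand. Its complement lies in a hyperbolic space, by Witt cancellation, so we can continue by induction.

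Since $\det V=1=(-1)^{n/2}$, the space $V_p$ is hyperbolic at every nonsplit $p$. Hence our lattices are isometric at all such $p$. At a split prime, all self-dual lattices of a given rank are isometric.
\end{proof}

\begin{lemma}\label{nonzero}
If $Z\in\HH_n$ has its entries in $K$, then $\Theta(Z)\ne0$.
\end{lemma}

\begin{proof}
By Theorem \ref{mod}, $M$ has an automorphism of order 5. Its characteristic polynomial is the fifth cyclotomic polynomial, since the latter is irreducible over $K$. It therefore permutes the nonzero elements of $M^n$ in orbits of size 5, and the Fourier expansion of $\Theta$ is congruent to 1 modulo 5.

The quotient $\Gamma_n\backslash\HH_n$ is a component of the moduli space of principally polarized abelian varieties of dimension $2n$ with an action of $\OO$ of signature $(n,n)$. This space has good reduction above 5. The form $\Theta^2$ has weight 8, so it is a section of $(\det\omega)^4$, where $\omega$ is the Hodge bundle. The Hasse invariant in characteristic 5 is a section of the same bundle, and has Fourier expansion 1. By the $q$-expansion principle (see \cite{Ei,La}), $\Theta^2$ is integral above 5 and reduces to the Hasse invariant on our component.

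Now, the abelian variety attached to $Z$ has a period lattice with coordinates in $K$. Hence it is isogenous to $E^{2n}$, where $E=\C/\OO$. As 5 splits in $K$, it has potentially good ordinary reduction above 5. The Hasse invariant does not vanish at an ordinary point, and so $\Theta(Z)\neq0$.
\end{proof}

The rest of this section is needed only for the proof of independence. Let $G=U(V)$, let $\A$ be the ring of adeles of $\Q$, and let $\varepsilon$ be the quadratic character of $K/\Q$. Fix a lattice $L_0\subset V$ in $\XX_n$, and let $\KK$ be its stabilizer in $G(\A_f)$. By Lemma \ref{hyp},
$$\XX_n=G(\Q)\backslash G(\A)/G(\R)\KK.$$
We say that an irreducible automorphic representation $\sigma$ of $G(\A)$ has \emph{level one} if $\sigma_\infty$ is trivial and $\sigma^\KK\ne0$. Each finite component of such a $\sigma$ is a quotient of an unramified principal series.

Let $W$ be a skew-Hermitian space of dimension $c$. A character $\chi$ of $\A_K^\times/K^\times$ with $\chi|_{\A^\times}=\varepsilon^c$ determines an action of $G$ in the Weil representation of the pair $(G,U(W))$. We then speak of the \emph{$\chi$-lift} of $\sigma$ to $U(W)$. The \emph{lift to $U(g,g)$} will always mean the one with $\chi=1$. In that case $G$ acts linearly on the Schwartz space $\Sch(V(\A)^g)$.

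We write $L(s,\sigma\times\chi)$ for the product of the standard local $L$-factors of \cite{Ya} over the finite places, and $L^S$ for the product outside a set $S$ of places. No local factor has a zero. Finally, set
$$I(d)=\left\{\tfrac{d-1}2,\tfrac{d-3}2,\dots,-\tfrac{d-1}2\right\}.$$

\begin{theorem}\label{global}
Let $\sigma$ have level one.
\begin{enumerate}
\item[(i)] There are unitary cuspidal representations $\tau_k$ of $GL_{n_k}(\A_K)$ and positive integers $d_k$, with $\sum_k n_kd_k=n$, such that for each unitary Hecke character $\chi$ and each large enough finite set $S$,
$$L^S(s,\sigma\times\chi)=\prod_k\prod_{j\in I(d_k)}L^S(s+j,\tau_k\times\chi).$$
If $n_k=1$, then $\tau_k|_{\A^\times}=\varepsilon^{n-d_k}$. The factors $L^S(s,\tau_k\times\chi)$ have no zeros with $\operatorname{Re}s\ge1$.

\item[(ii)] Let $0\le c<n$ and $\chi|_{\A^\times}=\varepsilon^c$. If $L^S(s,\sigma\times\chi^{-1})$ has a pole at $s=(n+1-c)/2$, then the $\chi$-lift of $\sigma$ to $U(W)$ is nonzero for some $W$ of dimension $c$.

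\item[(iii)] Let $n/2<g\le n$. Suppose that $\sigma_p$ is a quotient of $\Sch(V_p^g)$ for every prime $p$, and that the lifts of $\sigma$ to $U(g',g')$ vanish for all $g'\le g$. Then $L(s,\sigma)$ vanishes at $s=g-(n-1)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The factorization in (i) is the decomposition of the discrete spectrum by Arthur parameters; see \cite{Mo} for quasi-split groups and \cite{CZ} for all unitary groups. The nonvanishing is due to Jacquet and Shalika \cite{JS}.

For (ii), see \cite[\S9]{Ya}, and note that a pole of $L^S$ is also a pole of the complete $L$-function.

Part (iii) follows from the Rallis inner product formula of \cite[\S11]{GQT} (see also \cite[\S10]{Ya}). Under our hypotheses, the complete $L$-function is holomorphic at the given point. The formula expresses the inner product of two lifts to $U(g,g)$ as its value there, times a product of normalized local zeta integrals. At a finite place, these integrals are not all zero because the local lift is nonzero \cite[\S11]{GQT}. At infinity, take the $G(\R)$-invariant Gaussian. Its zeta integral is the integral of a positive constant over a compact group, and the archimedean $L$-factor is finite for $s>0$. So the $L$-value must be zero.
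\end{proof}

\begin{theorem}\label{local}
Let $\sigma$ have level one.
\begin{enumerate}
\item[(i)] If $p$ is not split, the dimensions in which $\sigma_p$ first occurs in the two towers of even-dimensional skew-Hermitian spaces add up to $2n+2$.

\item[(ii)] Suppose that the $\chi$-lift of $\sigma$ to $U(W)$ is nonzero, where $c=\dim W<n/2$. Then $\chi$ is unramified at all finite places. For odd $p$, the Satake parameter of $\sigma_p$ contains those of the characters $\chi_p|\cdot|^j$, $j\in I(n-c)$. Further, if $W$ has signature $(a,b)$, then $\chi_\infty(z)=(z/|z|)^{2w}$ with $2|w|=|a-b|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the conservation relation \cite{SZ}.

For (ii), we use the description of supercuspidal supports in the local correspondence: see \cite{Ku,MVW} for nonsplit $p$, and \cite{Mi} for split $p$. It shows that the support of $\sigma_p$ contains the stated string of twists of $\chi_p$, up to the action of the Weyl group. That support consists of unramified characters, so $\chi_p$ is unramified.

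At infinity, by \cite{KV}, the highest weights of $U(n)$ that occur are obtained by adding the constant $\pm w\pm(a-b)/2$ (the signs depend on conventions) to vectors with at most $c$ nonzero entries. Since $c<n$, the trivial representation occurs only if this constant is zero.
\end{proof}

Our last two preliminary lemmas connect these results to $\XX_n$. We include the proofs because the prime 2 is ramified.

\begin{lemma}\label{occur}
If $\sigma$ has level one, then $\sigma_p$ is a quotient of $\Sch(V_p^g)$ for all $p$ and all $g\ge n/2$.
\end{lemma}

\begin{proof}
For split $p$ this holds for all irreducible representations, by the Godement--Jacquet integral (see \cite{Mi}). Let $p$ be nonsplit. By restriction of functions, it suffices to treat $g=m=n/2$.

Take a hyperbolic basis of $L_{0,p}$, and let $B$ be the Borel subgroup fixing the flag defined by $\lambda_1,\dots,\lambda_m$. Then $G(\Q_p)=B\KK_p$. Let $\mathcal I$ be an unramified principal series with quotient $\sigma_p$. The space $\mathcal I^{\KK_p}$ is a line, and it maps onto $\sigma_p^{\KK_p}$.

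Restrict $\varphi\in\Sch(V_p^m)$ to the tuples with $x_a=\sum_{b\le a}t_{ab}\lambda_b$. Integrate over the $t_{ab}$ with $b<a$, and apply to each $t_{aa}$ a Tate integral against an unramified character, divided by its $L$-factor. The result is a functional that is defined for all choices of the characters, and is nonzero on the characteristic function of $L_{0,p}^m$. The group $B$ acts on it by an unramified character, which we can prescribe at will. By Frobenius reciprocity, we obtain a map $\Sch(V_p^m)\to\mathcal I$ whose image contains $\mathcal I^{\KK_p}$. Its composition with $\mathcal I\to\sigma_p$ is nonzero.
\end{proof}

\begin{lemma}\label{period}
If there is a nonzero relation of degree $g$, then there is a representation $\sigma$ of level one whose lifts to $U(g',g')$ vanish for all $g'\le g$.
\end{lemma}

\begin{proof}
Let $f$ be the relation. Define $a^*_f(N)$ as in (\ref{a}), but counting only primitive embeddings. Then $a_f(N)=\sum_{N'}a_f^*(N')$, where $N'$ runs over the integral overlattices of $N$ in $N\otimes K$. By induction on the determinant, $a_f^*(N)=0$ whenever $N$ has rank at most $g$.

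For $\varphi\in\Sch(V(\A)^{g'})$, consider
\begin{equation}\label{theta}
\int_{G(\Q)\backslash G(\A)}f(y)\sum_{x\in V^{g'}}\varphi(y^{-1}x)\,dy.
\end{equation}
Let $U$ be the span of the entries of $x$, and let $G_U$ be the unitary group of $U^\perp$. The orbit $G(\Q)x$ contributes to (\ref{theta}) the integral of $P_U(y)\varphi(y^{-1}x)$ over $G_U(\A)\backslash G(\A)$, where
$$P_U(y)=\int_{G_U(\Q)\backslash G_U(\A)}f(uy)\,du.$$

Put $L=yL_0$ and $N=L\cap U$. Witt's extension theorem holds for even unimodular lattices over $\OO\otimes\Z_p$, for all $p$: every isometry between direct summands extends to the whole lattice \cite{Fi}. Hence the lattices $uL$, for $u\in G_U(\A)$, are exactly the even unimodular lattices in $V$ that meet $U$ in $N$. By Witt's theorem over $K$, their $G_U(\Q)$-orbits correspond to the classes of lattices equipped with a primitive embedding of $N$. Therefore $P_U(y)$ is a multiple of $a_f^*(N)$, which is zero.

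Thus (\ref{theta}) vanishes for every $\varphi$. The action of $U(g',g')$ and of $G(\A)$ can be absorbed into $\varphi$, so the lifts of the whole representation generated by $f$ vanish. That representation is semisimple, and we take for $\sigma$ any of its irreducible summands.
\end{proof}

\section{The least degree of linear independence}

We first construct the relation. Given a positive definite even unimodular lattice $L$ of rank $n$, let
$$X=L\oplus(-L_0),$$
where $-L_0$ denotes $L_0$ with the negative of its form. By Lemma \ref{hyp}, $X$ has a hyperbolic basis $(\mu;\lambda)$. Write $x^+$ and $x^-$ for the components of $x\in X\otimes K$ in $L\otimes K$ and $(-L_0)\otimes K$.

The span of the $\lambda_a$ is isotropic, so it meets both definite summands trivially. Hence the $\lambda_a^+$ are a basis of $L\otimes K$. Define $Z\in M_n(K)$ and $\delta\in K^\times$ by
$$\mu^+=Z\lambda^+,\qquad \lambda_1^+\wedge\dots\wedge\lambda_n^+=\delta\, e,$$
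where $e$ generates $\bigwedge^nL$. We set
\begin{equation}\label{f}
f(L)=\delta^{-4}\,\Theta(Z).
\end{equation}

\begin{lemma}\label{well}
Formula (\ref{f}) defines a function on $\XX_n$ that vanishes nowhere.
\end{lemma}

\begin{proof}
Let $H=h(\lambda^+)=-h(\lambda^-)$, which is positive definite. Write $\mu^-=Z'\lambda^-$, and let $Y$ and $Y'$ be the transposes of $Z$ and $Z'$. The conditions on a hyperbolic basis become
$$H(Y-Y')=iI,\qquad Y^*HY=Y'^*HY'.$$
Eliminating $Y'$ gives $(Y-Y^*)/i=H^{-1}$. Thus $Y$, and hence $Z$, lies in $\HH_n$.

Replacing $(\mu;\lambda)$ by $\gamma(\mu;\lambda)$ changes $Z$ into $(AZ+B)(CZ+D)^{-1}$, and multiplies $\delta$ by $\det(CZ+D)$. By Theorem \ref{mod}, this does not change (\ref{f}). Neither does another choice of $e$, since $i^4=1$. So $f(L)$ depends only on the class of $L$. It is nonzero by Lemma \ref{nonzero}.
\end{proof}

Let $p=\varpi\bar\varpi$ be a prime congruent to 1 modulo 4. We have $L\otimes\Z_p=L_\varpi\oplus L_{\bar\varpi}$, and $h$ puts the two summands in duality. So a self-dual lattice is determined at $p$ by its $\varpi$-component, which may be chosen freely.

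For a subspace $T$ of $L/\varpi L\cong\F_p^n$, of codimension $c(T)$, let $L_T$ be the self-dual lattice that agrees with $L$ away from $p$ and whose $\varpi$-component is the preimage of $T$. It is again even unimodular. The following cancellation is the heart of the construction.

\begin{lemma}\label{cancel}
For every subspace $R\subseteq L/\varpi L$ of dimension at most $n-5$,
$$\sum_{T\supseteq R}(-1)^{c(T)}p^{\binom{c(T)}2}\varpi^{-4c(T)}f(L_T)=0.$$
\end{lemma}

\begin{proof}
We first choose a convenient basis of $X$. The group $\Gamma_n$ contains $\left(\begin{smallmatrix}I&B\\0&I\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}I&0\\B&I\end{smallmatrix}\right)$ for all Hermitian $B\in M_n(\OO)$. By the Chinese remainder theorem, $B$ can have any prescribed reduction modulo $\varpi$. Hence the image of $\Gamma_n$ modulo $\varpi$ contains $SL_{2n}(\F_p)$. We may therefore assume that, in $X/\varpi X$, the $\mu_a$ span $L/\varpi L$ and the $\lambda_a$ span $L_0/\varpi L_0$. We use the $\mu_a$ to identify $L/\varpi L$ with the space of rows $\F_p^n$.

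Fix $T$, and let $c=c(T)$. Choose $A\in M_n(\OO)$ whose rows are a basis of the preimage of $T$ in $\OO^n$. Then $\det A$ is $\varpi^c$ times a unit. The column $(A\mu;(A^*)^{-1}\lambda)$ is a hyperbolic basis of the lattice that it spans. This lattice agrees with $X$ away from $p$. Since $A^*$ is invertible at $\varpi$, its $\varpi$-component is the preimage of $T\oplus L_0/\varpi L_0$. So it equals $L_T\oplus(-L_0)$.

In this basis, $Z$ is replaced by $AZA^*$. The wedge of the $\lambda_a^+$ is multiplied by $\bar\varpi^{-c}$, up to a unit, while $\bigwedge^nL_T=(\varpi/\bar\varpi)^c\bigwedge^nL$. Hence $\delta$ is replaced by $\varpi^{-c}\delta$, up to a unit. As $h(xA)=A^*h(x)A$, we obtain
\begin{equation}\label{sub}
\varpi^{-4c}f(L_T)=\delta^{-4}\,\Theta(AZA^*)=\delta^{-4}\sum_{x\in M^nA}e^{\pi i\tr(h(x)Z)}.
\end{equation}

Now view $x\in M^n$ as a $4\times n$ matrix over $\OO$, by means of a basis of $M$. Let $R_x\subseteq\F_p^n$ be the span of its four rows modulo $\varpi$. Then $x\in M^nA$ if and only if $R_x\subseteq T$. Substitute (\ref{sub}) into the sum in the statement. The series converge absolutely, and the term $\delta^{-4}e^{\pi i\tr(h(x)Z)}$ receives the coefficient
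$$\sum_{T\supseteq R+R_x}(-1)^{c(T)}p^{\binom{c(T)}2}.$$

Recall the $q$-binomial theorem,
\begin{equation}\label{qb}
\sum_{c=0}^j(-1)^cp^{\binom c2}\genfrac[]{0pt}{}{j}{c}_pz^c=\prod_{t=0}^{j-1}(1-p^tz).
\end{equation}
Our coefficient is the value of (\ref{qb}) at $z=1$, with $j$ the codimension of $R+R_x$. Since $\dim(R+R_x)\le(n-5)+4$, we have $j\ge1$, and the coefficient is zero.
\end{proof}

\begin{theorem}\label{relation}
For every $n\ge8$ divisible by $4$, the function $f$ of (\ref{f}) is a relation of degree $n-5$. In particular, each $\Theta_L^{(n-5)}$, $L\in\XX_n$, is a linear combination of the others.
\end{theorem}

\begin{proof}
Let $N$ be positive definite, of rank $n-j$ with $j\ge5$. Choose a prime $p\equiv1\pmod4$ that does not divide $\det N$. The number $a_f(N)$ is the sum of $f(L)/|\Aut(L,\iota)|$ over the classes of pairs $(L,\iota)$, where $\iota:N\to L$ is an isometric embedding.

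For such a pair, the image $R$ of $\iota N$ in $L/\varpi L$ has codimension $j$, and $\iota N\subseteq L_T$ if and only if $T\supseteq R$. So $(L,\iota)$ has exactly $\genfrac[]{0pt}{}{j}{c}_p$ neighbors $(L_T,\iota)$ with $c(T)=c$. The inverse of this neighbor relation is the same construction with $\bar\varpi$ in place of $\varpi$. Hence each pair is also the neighbor of exactly $\genfrac[]{0pt}{}{j}{c}_p$ pairs. Double counting gives
$$\sum_{(L,\iota)}\frac1{|\Aut(L,\iota)|}\sum_{T\supseteq R,\ c(T)=c}f(L_T)=\genfrac[]{0pt}{}{j}{c}_p\,a_f(N).$$

By Lemma \ref{cancel} and (\ref{qb}), it follows that
$$a_f(N)\prod_{t=0}^{j-1}(1-p^t\varpi^{-4})=0.$$
No factor of the product is zero, because $\varpi^4$ is not a power of $p$. Thus $a_f(N)=0$. The last assertion follows from Lemma \ref{well}.
\end{proof}

We now show that there is no relation one degree higher.

\begin{lemma}\label{zero}
Let $n\ge16$, and let $\sigma$ have level one. If $L(s,\sigma)$ vanishes at $s_1=(n-7)/2$, then the lift of $\sigma$ to $U(g,g)$ is nonzero for some $g\le3$.
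\end{lemma}

\begin{proof}
Take $S$ large, and containing 2 and $\infty$. Local factors have no zeros, so $L^S(s,\sigma)$ vanishes at $s_1$. We apply Theorem \ref{global}(i). If $d_k\le n-8$, then $s_1+j\ge1$ for all $j\in I(d_k)$, and the corresponding factors do not vanish. Hence some $d_k=d$ is at least $n-7$. Since $n-7>n/2$, we have $n_k=1$, so $\tau_k$ is a character $\chi$. Put $c=n-d\le7$. All the other $d_k$ are at most $c$.

Consider $L^S(s,\sigma\times\chi^{-1})$ at $s=(d+1)/2$. One of its factors is the partial Dedekind zeta function of $K$ at 1. As $d\ge9$ and $c\le7$, all the others are evaluated at points $\ge2$. So there is a pole, and by Theorem \ref{global}(ii), the $\chi$-lift of $\sigma$ to some $U(W)$ with $\dim W=c$ is nonzero.

By Theorem \ref{local}(ii), $\chi$ is unramified at all finite places, and $\chi_\infty(z)=(z/|z|)^{2w}$ with $2|w|=|a-b|\le c$. An unramified Hecke character satisfies $\chi_\infty(i)=1$, so $w$ is an even integer. Thus $c=a+b$ is even, and $w\in\{0,\pm2\}$. Since $\OO$ is a principal ideal domain, $w$ determines $\chi$.

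Suppose first that $w=\pm2$, so that $c\in\{4,6\}$. Write
$$L(s,\sigma)=\prod_{j\in I(d)}L(s+j,\chi)\cdot Q(s)\cdot\prod_{p\in S,\ p<\infty}Q_p(s).$$
Here $Q$ collects the partial $L$-functions of the other $\tau_k$, and
$$Q_p(s)=L_p(s,\sigma_p)\Big/\prod_{j\in I(d)}L_p(s+j,\chi_p).$$
We claim that none of these factors vanishes at $s_1$.

The factors of $Q$ are evaluated at points $\ge9/2-5/2=2$, so they are nonzero. For odd $p$, Theorem \ref{local}(ii) shows that $Q_p$ is the reciprocal of a polynomial in $p^{-s}$. At $p=2$, the character $\chi$ takes the value $\big((1+i)/(1-i)\big)^{\pm2}=-1$ on the prime $(1+i)$. Hence $L_2(s,\chi_2)=(1+2^{-s})^{-1}$ has no real pole, and $Q_2(s_1)\neq0$.

Finally, the numbers $r=s_1+j$ are integers with $r\ge(c-6)/2\ge-1$. We have $L(r,\chi)\ne0$ for $r\ge1$. The gamma factor of $\chi$ is $\Gamma(s+2)$, up to an exponential, and is finite at $0$ and $-1$. So the functional equation gives $L(r,\chi)\ne0$ at these two points as well. This proves the claim, which contradicts the hypothesis.

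Therefore $w=0$, that is, $\chi=1$ and $a=b$. Let $p$ be a nonsplit prime. By Lemma \ref{occur}, $\sigma_p$ occurs in the hyperbolic tower in dimension at most $n$. By Theorem \ref{local}(i), it does not occur in the other tower in any dimension less than $n+2$. So $W_p$ is hyperbolic. Thus $W$ is hyperbolic at every place, hence hyperbolic by Landherr's theorem, and $U(W)=U(g,g)$ with $g=c/2\le3$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge16$ be divisible by $4$. The theta series $\Theta_L^{(g)}$, $L\in\XX_n$, are linearly independent if and only if $g\ge n-4$.
\end{theorem}

\begin{proof}
A relation of degree $g$ is also a relation of every smaller degree. By Theorem \ref{relation}, it is therefore enough to rule out a nonzero relation of degree $n-4$.

If there is one, Lemma \ref{period} gives a representation $\sigma$ of level one whose lifts to $U(g,g)$ vanish for all $g\le n-4$. By Lemma \ref{occur} and Theorem \ref{global}(iii), $L(s,\sigma)$ vanishes at $n-4-(n-1)/2=(n-7)/2$. But then Lemma \ref{zero} gives a nonzero lift with $g\le3$, a contradiction.
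\end{proof}

Combining the two theorems, we obtain the analog of the Schottky form in every rank $n\geq 16$.

\begin{corollary}
Let $n\ge16$ be divisible by $4$, and let $f$ be given by (\ref{f}). Then
$$\sum_{L\in\XX_n}\frac{f(L)}{|\Aut L|}\,\Theta_L^{(n-4)}$$
is a nonzero cusp form of weight $n$ for $\Gamma_{n-4}$.
\end{corollary}

\begin{proof}
It is a modular form by \cite{CR}. Its singular Fourier coefficients vanish by Theorem \ref{relation}, and it is nonzero by Lemma \ref{well} and Theorem \ref{main}.
\end{proof}

The value $n-4$ also agrees with the result of \cite{HK} for $n=8$. For $n=12$, Theorem \ref{relation} shows that the least degree is at least 8. The proof of Lemma \ref{zero} does not apply in that rank, because a factor with $d_k\ge n-7$ need not come from a character. We expect the same answer.

\begin{conjecture}
The theta series of degree $8$ of the $28$ classes in $\XX_{12}$ are linearly independent.
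\end{conjecture}

\begin{remark}\label{last}
Theorem \ref{relation} does not use Theorems \ref{global} and \ref{local}. The endoscopic classification enters Theorem \ref{main} only through Theorem \ref{global}(i), and no multiplicity formula is needed. Like the results of \cite{CL,Mu}, that statement relies on Arthur's framework, including the twisted weighted fundamental lemma that is assumed in \cite{Mo}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN} S. B\"ocherer and S. Nagaoka: \emph{On mod $p$ properties of Siegel modular forms}, Math. Ann. \textbf{338} (2007).

\bibitem{BFW} R. Borcherds, E. Freitag and R. Weissauer: \emph{A Siegel cusp form of degree 12 and weight 12}, J. Reine Angew. Math. \textbf{494} (1998).

\bibitem{CZ} R. Chen and J. Zou: \emph{Arthur's multiplicity formula for even orthogonal groups and unitary groups}, arXiv preprint (2021).

\bibitem{CL} G. Chenevier and J. Lannes: ``Automorphic forms and even unimodular lattices,'' Springer (2019).

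\bibitem{CR} D. M. Cohen and H. L. Resnikoff: \emph{Hermitian quadratic forms and Hermitian modular forms}, Pacific J. Math. \textbf{76} (1978).

\bibitem{DS} N. Dummigan and S. Sch\"onnenbeck: \emph{Automorphic forms on Feit's Hermitian lattices}, Exp. Math. \textbf{30} (2021).

\bibitem{Ei} E. Eischen: \emph{$p$-adic differential operators on automorphic forms on unitary groups}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem{Fi} U. A. First: \emph{Witt's extension theorem for quadratic spaces over semiperfect rings}, J. Pure Appl. Algebra \textbf{219} (2015).

\bibitem{Fr} E. Freitag: ``Singular modular forms and theta relations,'' Lecture Notes in Math. \textbf{1487}, Springer (1991).

\bibitem{GQT} W. T. Gan, Y. Qiu and S. Takeda: \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. \textbf{198} (2014).

\bibitem{HK} M. Hentschel and A. Krieg: \emph{A Hermitian analog of the Schottky form}, in: ``Automorphic forms and zeta functions,'' World Scientific (2006).

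\bibitem{HN} M. Hentschel and G. Nebe: \emph{Hermitian modular forms congruent to 1 modulo $p$}, Arch. Math. \textbf{92} (2009).

\bibitem{Ig} J. Igusa: \emph{Modular forms and projective invariants}, Amer. J. Math. \textbf{89} (1967).

\bibitem{Iy} K. Iyanaga: \emph{Class numbers of definite Hermitian forms}, J. Math. Soc. Japan \textbf{21} (1969).

\bibitem{JS} H. Jacquet and J. Shalika: \emph{A non-vanishing theorem for zeta functions of $GL_n$}, Invent. Math. \textbf{38} (1976).

\bibitem{KV} M. Kashiwara and M. Vergne: \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978).

\bibitem{KM} M. Kitazume and A. Munemasa: \emph{Even unimodular Gaussian lattices of rank 12}, J. Number Theory \textbf{95} (2002).

\bibitem{Kn} M. Kneser: \emph{Lineare Relationen zwischen Darstellungsanzahlen quadratischer Formen}, Math. Ann. \textbf{168} (1967).

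\bibitem{Ku} S. Kudla: \emph{On the local theta-correspondence}, Invent. Math. \textbf{83} (1986).

\bibitem{La} K.-W. Lan: ``Arithmetic compactifications of PEL-type Shimura varieties,'' Princeton University Press (2013).

\bibitem{Mi} A. M\'{\i}nguez: \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger: ``Correspondances de Howe sur un corps $p$-adique,'' Lecture Notes in Math. \textbf{1291}, Springer (1987).

\bibitem{Mo} C. P. Mok: \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015).

\bibitem{Mu} M. K.-H. M\"uller: \emph{Linear independence of theta series of positive-definite even unimodular lattices}, arXiv:2602.14746 (2026).

\bibitem{SZ} B. Sun and C.-B. Zhu: \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. \textbf{28} (2015).

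\bibitem{Wi} E. Witt: \emph{Eine Identit\"at zwischen Modulformen zweiten Grades}, Abh. Math. Sem. Univ. Hamburg \textbf{14} (1941).

\bibitem{Ya} S. Yamana: \emph{$L$-functions and theta correspondences}, Invent. Math. \textbf{196} (2014).

\end{thebibliography}

\end{document}
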